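# TRILINEAR HIROTA EQUATIONS: THE PAINLEVÉ CLASSIFICATION AT ALL ORDERS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, at every order, the homogeneous one-component trilinear Hirota equations that have the Painlevé property. There are exactly twelve, and all their solutions are entire. This proves the conjecture of Grammaticos, Ramani and Hietarinta, whose search stopped at order 12, and turns their test into a necessary and sufficient classification. Their three new equations are integrated through commuting differential operators and the affine Lie algebra $D_4^{(3)}$.

## 1. Introduction

Hirota's operator $D=\partial_1-\partial_2$ is useful because it replaces a function with poles by an entire one. For example, $u=2(\log F)''$ turns $u''+3u^2=0$ into $D^4F\cdot F=0$, which is solved by a Weierstrass $\sigma$ function. Grammaticos, Ramani and Hietarinta [1] showed that gauge invariance leads to the trilinear analogues
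$$T=\partial_1+\omega\partial_2+\omega^2\partial_3,\qquad T^*=\partial_1+\omega^2\partial_2+\omega\partial_3,\qquad \omega=e^{2\pi i/3}.$$
A homogeneous trilinear equation of order $N\ge2$ is a nontrivial linear relation among the expressions $E(i,j)=T^iT^{*j}F\cdot F\cdot F$ with $i+j=N$ and $i\equiv j \pmod 3$. They applied the Painlevé test for $N\le12$ and retained the following:

| $N$ | Expression |
|---|---|
| 2, 3, 4, 5 | $E(1,1)$, $E(3,0)$, $E(2,2)$, $E(4,1)$ |
| 6 | a) $7E(6,0)+20E(3,3)$; b) $10E(3,3)-E(6,0)$; c) $E(6,0)-E(3,3)$ |
| 7 | $E(5,2)$ |
| 8 | a) $4E(7,1)+5E(4,4)$; b) $2E(7,1)+7E(4,4)$; c) $E(7,1)-E(4,4)$ |
| 10 | $5E(8,2)+4E(5,5)$ |

They conjectured that the list is complete. The difficulty is that the number of free coefficients grows like $N/6$, whereas there are none in the bilinear case [2].

The sequel [3] added lower-order terms, left 6c and 8c aside, and repeated the conjecture. Il'in, Noshchenko and Perezhogin [4] reported three-soliton solutions for the partial differential extensions of 8a and 10, and related 8a to the Sawada–Kotera equation. Sobolevsky's classification at arbitrary order [5] concerns equations with a quadratic right-hand side and does not cover this class. We know of no proof of the conjecture, nor of the Painlevé property of 8a, 8c and 10.

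**Theorem.** *A homogeneous trilinear equation of any order has the Painlevé property if and only if it is one of the twelve above. In that case every solution $F$ is entire.*

Sections 2–5 prove necessity and Section 6 proves sufficiency.

## 2. Trilinear operators and their resonances

Write the equation as $P(\partial_1,\partial_2,\partial_3)F\cdot F\cdot F=0$. Here $P(k_1,k_2,k_3)$ is symmetric, homogeneous of degree $N$, and invariant under a common shift of the $k_i$. Put
$$K=k_1-\tfrac12(k_2+k_3),\qquad \delta=k_2-k_3,\qquad \sigma=k_1+k_2+k_3 .$$
After normalization,
$$P=\sum_{i\ge0}c_i\,\delta^{2m+2i}K^{M-2i},\qquad c_0=1,\quad M=N-2m. \tag{1}$$
By symmetry, $P$ is divisible by $\Delta^m$, where $\Delta=\prod_{i<j}(k_i-k_j)^2=\delta^2(K^2-\delta^2/4)^2$. We call the equation *degenerate* if $m>0$. The highest derivative $F^{(M)}$ has coefficient $3D^{2m}F\cdot F$, and a point is *regular* if this does not vanish.

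By the *Painlevé property* we mean that $F$ is single-valued: a solution continued along a closed path of regular points returns to its initial germ. By analytic dependence on data and parameters, this passes to variational equations and to regular limits. This is the principle of Painlevé's small-parameter method and of the perturbative test [6].

Define $R$ and $Q$ by
$$P\,x^{s_1}\!\cdot x^{s_2}\!\cdot x^{s_3}=R(s_1,s_2,s_3)\,x^{s_1+s_2+s_3-N},\qquad Q(n)=R(n,n,n).$$
Suppose $Q(n)=0$ and $x^n$ is regular for $x\ne0$. The Painlevé property then implies:

**(A)** $n$ is an integer, and the roots of $R(s,n,n)$ are distinct integers.

**(B)** If $s_1$, $s_2$ and $s_1+s_2-n$ are roots, then $R(n,s_1,s_2)=0$.

Indeed, the first variational equation is an Euler equation with indicial polynomial $R(s,n,n)$. If (B) fails, the $\epsilon_1\epsilon_2$ term of $x^n+\epsilon_1x^{s_1}+\epsilon_2x^{s_2}+\cdots$ contains a logarithm. The resonances are $r=s-n$.

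Let $[\,\cdot\,]$ denote extraction of a coefficient. Applying $P$ to three exponentials gives, for integers $s_i\ge0$ with sum $N+t$,
$$R(s_1,s_2,s_3)=\frac{s_1!\,s_2!\,s_3!}{t!}\,[k_1^{s_1}k_2^{s_2}k_3^{s_3}]\,P\sigma^t\quad(t\ge0), \tag{2}$$
and $R=0$ for $t<0$. So $x^n$ is a solution whenever $0\le3n<N$. For such $n\geq m$, the roots of $R(s,n,n)$ are $0,1,\dots,N-2n-1$ together with the numbers $N-2n+t$, where $t$ is a zero of
$$\rho_n(t)=[k_2^nk_3^n]\,P(1,k_2,k_3)(1+k_2+k_3)^t .$$

We compute such coefficients by Newton's formulae. If $\log\sum G_j\epsilon^j=\sum(-1)^{j-1}\pi_j\epsilon^j/j$, then
$$\begin{gathered}2G_2=\pi_1^2-\pi_2,\qquad 6G_3=\pi_1^3-3\pi_1\pi_2+2\pi_3,\\ 24G_4=\pi_1^4-6\pi_1^2\pi_2+3\pi_2^2+8\pi_1\pi_3-6\pi_4 .\end{gathered}\tag{3}$$
Let $G_j^M$ be the coefficients of $(1-\epsilon/2)^M(1+\epsilon)^t$, for which $\pi_j=t+M(-\frac12)^j$. From (1), $\rho_{m+1}$ is proportional to $G_2^M-(2m+1)c_1$. Its zeros $t_1,t_2$ therefore satisfy
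$$t_1+t_2=M+1,\qquad d^2:=(t_2-t_1)^2=1+3M+8(2m+1)c_1. \tag{4}$$

## 3. The bilinear case

We shall need equations $q(\partial_1,\partial_2)v\cdot v=0$ with a symmetric form $q(y,z)=\prod_{i=1}^L(y-\lambda_iz)$. As above, $v=x^n$ is a solution for $2n<L$, and the Painlevé property requires integer zeros of
$$[\epsilon^n]\,q(1,\epsilon)(1+\epsilon)^t. \tag{5}$$
This polynomial is given by (3) with $\pi_j=t+\sum(-\lambda_i)^j$.

We show that **$D^Lv\cdot v=0$ fails for every even $L\ge8$**, in agreement with [2]. For $L=8$ and $n=2$ the discriminant is $65$, which is not a square. For $L\ge10$ take $n=4$ and $Y=t-L-\frac32$. Then (5) is proportional to
$$Y^4-(12L+\tfrac52)Y^2-24LY+12L^2-21L+\tfrac9{16}.$$
The squares $(Y_1+Y_j)^2$ of the sums of two roots are the zeros of the resolvent
$$w^3-(24L+5)w^2+(96L^2+144L+4)w-576L^2 .$$
They must be squares of integers. But the resolvent equals $-192L(L-1)$ at $w=4$ and $60$ at $w=6$, so it has a zero strictly between $4$ and $6$.

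Consequently the trilinear operators
$$\sum_{\rm cyc}(k_1-k_2)^N\ \ (N\text{ even}),\qquad \sum_{\rm cyc}(k_1-k_2)^{N-1}(k_1+k_2-2k_3)\ \ (N\text{ odd}) \tag{6}$$
fail for $N\ge8$. Their equations are $F\,D^NF\cdot F=0$ and $F^3(F^{-2}D^{N-1}F\cdot F)'=0$, which retain the solutions and the offending resonances of the bilinear equation.

## 4. Singularity analysis of nondegenerate equations

In this section $m=0$. For $N\le5$ and $N=7$ there is only one equation, so let $N\ge6$.

### Simple and double zeros

At a root $n$ of $Q$, symmetry gives
$$Q'(n)=3(-1)^{N-1}\prod_{r\ne0}r, \tag{7}$$
where $r$ runs over the resonances. All roots of $Q$ are integers, so $0$ and $1$ are consecutive simple roots and $Q'(1)/Q'(0)<0$.

The resonances at $n=0$ are $0,\dots,N-1$. At $n=1$ they are $-1,0,\dots,N-4$, $N-3+t_1$ and $N-3+t_2$. Take $t_1<t_2$, so that $t_2>0$. The sign condition gives $N-3+t_1>0$, and distinctness then gives $t_1\geq0$. Writing $t=t_1$, we have
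$$0\le t\le N/2,\qquad d=N+1-2t .$$

For $N<12$ the number $t$ determines $P$. It fixes $c_1$ by (4), and two operators with the same $c_1$ differ by a multiple of $\Delta^2$. For $E(i,j)$ one has $8c_1=3N-3(i-j)^2$. Thus 6a, 6b, 8a, 8b and 10 have $t=2,0,4,2,5$ respectively. The operators (6) have $t=0$ and $t=2$.

For $N\ge7$, $x^2$ is a solution, and $\rho_2=6G_4^N-2c_1G_2^{N-2}+6c_2$. Call its argument $t'$ and put $Y=t'-(N+3)/2$. Formulae (3) and (4) give
$$4\rho_2=Y^4-(3N+2+\tfrac12d^2)Y^2-2(d^2-1)Y+\text{const}.$$
The sums of two roots are integers $\pm a,\pm b,\pm c$, where $a\ge b\ge c\ge0$. Euler's solution of the quartic gives
$$a^2+b^2+c^2=6N+4+d^2,\qquad abc=2(d^2-1), \tag{8}$$
$$2t'_i-N-3=a+b+c,\quad a-b-c,\quad b-a-c,\quad c-a-b. \tag{9}$$

Gauge invariance makes $F^{-3}PF\cdot F\cdot F$ a polynomial of weight $N$ in $(\log F)''$ and its derivatives, so $\deg Q\le N/2$. Write $Q=n(n-1)\cdots(n-n_0+1)\tilde Q$ with $n_0=\lceil N/3\rceil$. From (7),
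$$\begin{aligned}\frac{\tilde Q(1)}{\tilde Q(0)}&=(n_0-1)\frac{(N-4)!}{(N-1)!}\prod_{i=1}^2(N-3+t_i),\\ \frac{\tilde Q(2)}{\tilde Q(0)}&=(n_0-1)(n_0-2)\frac{(N-7)!}{(N-1)!}\prod_{i=1}^4(N-6+t'_i)\qquad(N\ge7).\end{aligned}\tag{10}$$
For $N=6$ and $t=0,1,2,3$, the root of $\tilde Q$ is $2,\frac52,3,\frac{10}3$. Only 6a and 6b survive. From now on $N\ge7$.

### The compatibility conditions

Let $J$ be the set of $j$ with $0\le j\le N$ and $j\equiv N\pmod2$. Write any symmetric form of degree $N$ as
$$w(y,z)=\sum_{j\in J}\binom Nj w_j\,(y+z)^j(y-z)^{N-j}.$$
For $e,l\ge0$ we define two spaces:

- $S(e,l)$ consists of those $w$ for which $(y+z)^ew$ lies in the ideal $(y^{N-l},z^{N-l})$.
- $\mathcal R(e,l)$ consists of the rational functions of $j$ that are a polynomial of degree at most $l$ plus a combination of the $1/(j+i)$ with $1\le i\le e$ and $i\not\equiv N \pmod 2$.

They have the following properties.

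**(i)** *$w\in S(e,l)$ if and only if $w_j$ agrees on $J$ with an element of $\mathcal R(e,l)$.*

To see this, set $y+z=1$ and $y-z=\xi$. The condition says that $w=U+V$, where $U$ and $V$ have degree at most $N+e$ and are divisible by $(1+\xi)^{N-l}$ and $(1-\xi)^{N-l}$ respectively. Then $\phi=U^{(N+1)}/N!=-V^{(N+1)}/N!$ has degree less than $e$. Taylor's formula at $\mp1$ gives
$$w=\sum_{i\le l}\big[\alpha_i(\xi+1)^{N-i}+\beta_i(\xi-1)^{N-i}\big]+\int_{-1}^1(\xi-\lambda)^N\phi(\lambda)\,d\lambda .$$
Conversely, splitting the integral at $\xi$ decomposes any such expression as $U+V$. The $i$th term of the sum contributes to $w_j$ a multiple of $j(j-1)\cdots(j-i+1)$. The monomial $\phi=\lambda^{i-1}$ contributes $(-1)^N2/(j+i)$ if $j+i$ is odd, and zero otherwise. This proves (i); for the converse one takes the even part in $\xi$.

**(ii)** *If $e+2l\le N$, an element of $\mathcal R(e,l)$ that vanishes on $J$ is zero.*

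Its numerator has degree at most $\lfloor N/2\rfloor=|J|-1$.

Now let $\mu_j$ be the coefficients of $p(y,z)=P(0,y,z)$. Then
$$P=\sum_{j\in J}\binom Nj\mu_j(k_2+k_3-2k_1)^j\delta^{N-j}.$$
Let $n=1$ or $2$, and let $s\ge0$ be a zero of $\rho_n$. By (B) and (2), the polynomial $[k_1^n]P\sigma^s$ has no monomial in which both exponents are less than $N-2n$. This polynomial equals $(y+z)^{s-n}w$, where
$$w_j=\kappa_n(j,s)\mu_j,\qquad \kappa_n=[\epsilon^n](1-2\epsilon)^j(1+\epsilon)^s .$$
Hence, with $s_+=\max(s,0)$,
$$w\in S\big((s-n)_+,2n\big). \tag{11}$$
Here $\kappa_1=s-2j$ and $2\kappa_2=(s-2j)^2-s-4j$. Note that $\kappa_2>0$ for integers $j<0$ and $s\ge0$.

We shall play (11) against the full permutation symmetry of $P$. The tool is the degree count for a Jacobian that underlies the Mason–Stothers theorem [7].

### The case $t\ge6$

We first show that
$$p\in S(e,1)\quad\Longrightarrow\quad N\le2e+6. \tag{12}$$
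Write $(y+z)^ep=y^{N-1}f_1+z^{N-1}f_2$, with $\deg f_i=e+1$. Since $p(0,z)=z^N$, we have $f_2\ne0$.

The form $p$ is invariant under the involution $(y,z)\mapsto(-y,z-y)$, which exchanges $y+z$ and $z-2y$. Let $X=(z-2y)^ez^{N-1}f_2$, and let $\tilde X$ be its image. Then $y^{N-1}$ divides $X-\tilde X$. The Jacobian of $X$ and $\tilde X$ has degree $2N+4e-2$ and is divisible by
$$[yz(z-y)]^{N-2}\,[(y+z)(z-2y)]^{(e-1)_+}.$$
If it is nonzero, comparison of degrees gives (12). If it is zero, $X$ and $\tilde X$ are proportional. Then $(z-y)^{N-1}$ divides $f_2$, so $N\le e+2$. This proves (12).

By (11) and (i), $(t_i-2j)\mu_j=r_i(j)$ on $J$, with $r_i\in\mathcal R(t_i-1,2)$. The function
$$(t_2-2j)r_1-(t_1-2j)r_2\in\mathcal R(t_2-1,3)$$
vanishes on $J$. Since $t_2+5=N+6-t\le N$, it is zero by (ii). So $r_1(t/2)=0$, and
$$r=\frac{r_1}{t-2j}=\frac{r_2}{t_2-2j}\in\mathcal R(t-1,1)$$
agrees with $\mu_j$ on all of $J$. By (i) and (12), $N\le2t+4$, that is, $d\le5$.

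If $N=12$, then $t=6$ and $d=1$, and (8) would make $77$ a sum of two squares. Hence $N\ge13$, and so $t\le N-7$.

Let $t'$ be the smallest zero of $\rho_2$. By (8), $a+b\le\sqrt{12N+58}<N+3$ and $3a^2\ge83$. Thus $a\ge6$, and (9) gives
$$0\le2t'\le N-3. \tag{13}$$
We claim that $N\le2t'+2$, which contradicts (13). If $t'>t$, this follows from $N\le2t+4$.

If $t'\le t$, then by (11) the function $\kappa_2(j,t')r(j)$ agrees on $J$ with an element of $\mathcal R((t'-2)_+,4)$. Their difference lies in $\mathcal R(t-1,4)$, so it is zero by (ii). Since $\kappa_2$ does not vanish at the poles of $r$, we get $r\in\mathcal R((t'-2)_+,1)$. Now (12) and $N\ge13$ give the claim.

No equation with $t\ge6$ survives.

### The case $t\le5$

Put $e=(t-1)_+$. For $\{i,j,k\}=\{1,2,3\}$ define
$$K_i=k_i-\tfrac12(k_j+k_k),\qquad W_i=tP-2K_i\,\partial P/\partial k_i,$$
$$\gamma_i=3(N-t)K_jK_k+t(K_1K_2+K_2K_3+K_3K_1).$$
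Euler's identity and $\sum\partial P/\partial k_i=0$ give
$$\sum W_i=3(t-N)P,\qquad \sum\gamma_iW_i=0. \tag{14}$$
At $k_1=0$, $W_1$ is the form $w$ of (11) with $n=1$ and $s=t$. Therefore $K_i^eW_i=A_{ij}+A_{ik}$, where $(k_i-k_j)^{N-2}$ divides $A_{ij}$. After symmetrization we may assume that the $A_{ij}$ are permutations of one form.

The second identity in (14) becomes $X_1+X_2+X_3=0$, where
$$X_3=K_3^e\,(\gamma_1K_2^eA_{12}+\gamma_2K_1^eA_{21})$$
and $X_1,X_2$ are its permutations. These are binary forms of degree $N+3e+2$ in the differences of the $k_i$.

Let $\varepsilon\in\{0,1\}$ be the parity of $N$. Being symmetric in $k_1,k_2$, the form $X_3$ is a polynomial in $K_3$ and $(k_1-k_2)^2$. It is therefore divisible by $(k_1-k_2)^{N-2+\varepsilon}K_3^{e+\varepsilon}$. Up to sign, any two of the $X_i$ have the same Jacobian. There are three possibilities.

*a) The Jacobian is zero and $X_3\ne0$.* The $X_i$ are proportional, so each contains the factors of all three. Then $3(N-2)+3e\le N+3e+2$, which is impossible.

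*b) $X_3=0$.* Since $K_1\nmid\gamma_1$, we have $A_{12}=K_1^eB_{12}$, and then $\gamma_1B_{12}+\gamma_2B_{21}=0$. Thus
$$\gamma_2(B_{12}+B_{21})=(\gamma_2-\gamma_1)B_{12}.$$
Now $k_1-k_2$ divides $\gamma_2-\gamma_1$ but not $\gamma_2$. So $B_{12}+B_{21}$, which has degree $N$ and is symmetric in $k_1,k_2$, is divisible by $(k_1-k_2)^{N-1}$. By (14), $P$ is a multiple of (6), which fails for $N\ge8$.

*c) The Jacobian is nonzero.* Comparing degrees,
$$3(N-3+\varepsilon)+3(e+\varepsilon-1)\le2N+6e+2,$$
so $N\le3e+14-6\varepsilon$. Hence $d$ is either odd and at most $17$, or even and at most $10$.

In case c), equations (8) read
$$abc=2(d^2-1),\qquad a^2+b^2+c^2=d^2+6d-2+12t,\qquad 0\le t\le5 .$$
Reduction modulo 3 excludes $3\mid d$. For $d=1$ we have $N=2t=8$ or $10$, which are 8a and 10. For $d=2,4,5,7,8,10,11,13,17$, factoring $2(d^2-1)$ gives the following solutions with $N\ge7$:

| $d$ | $(a,b,c)$ | $t$ | $N$ | Outcome |
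|---|---|---|---|---|
| 4 | (6,5,1) | 2 | 7 | equation 7 |
| 5 | (8,3,2) | 2 | 8 | equation 8b |
| 11 | (12,5,4) | 0 | 10 | operator (6) |
| 8 | (9,7,2) | 2 | 11 | operator (6) |
| 5 | (8,6,1) | 4 | 12 | $\tilde Q\propto3n^2-67n+220$ |
| 13 | (14,8,3) | 2 | 16 | $\tilde Q\propto3n^2-69n+286$ |
| 10 | (11,9,2) | 4 | 17 | $\tilde Q\propto9n^2-152n+572$ |

In the last three rows $\deg\tilde Q\le2$, so (9) and (10) determine $\tilde Q$. In each, the product of the roots is not an integer, contrary to (A). Necessity is proved for $m=0$.

## 5. Singularity analysis of degenerate equations

Let $P=\Delta^mP_0$ with $m\ge1$, and write
$$P_0=\prod_{i=1}^{N_0}(K-\nu_i\delta),\qquad N_0=N-6m .$$
The numbers $\lambda_i=\frac12+\nu_i$ are the roots of $P_0(\lambda,1,0)$. They differ from $0$ and $1$. By symmetry they are permuted, with multiplicities, by $\lambda\mapsto1-\lambda$ and $\lambda\mapsto1/\lambda$.

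Here $c_1=-\frac12(m+\sum\nu_i^2)$. Unless $P=\Delta$, which is 6c, $x^{m+1}$ is a solution. By (A) and (4),
$$d^2=1+8m-8m^2+3N_0-4(2m+1)\sum\nu_i^2 \tag{15}$$
must be the square of an integer. This excludes $N_0=0$ with $m\ge2$. Assume $N_0>0$.

The $\lambda_i$ cannot all be real. If they were, each orbit of $\lambda\mapsto1-1/\lambda$ would contain numbers $-s$ and $1+1/s$ with $s>0$. Since $(s+\frac12)^2+(s^{-1}+\frac12)^2\ge\frac92$, we would have $\sum\nu_i^2\ge3N_0/2$, and (15) would be negative.

Now put $F=1+\epsilon f$ and let $\epsilon\to0$. The term linear in $\epsilon$ vanishes. For $v=f^{(2m)}$ we obtain the regular limit
$$q(\partial_1,\partial_2)v\cdot v=0,\qquad q=(y-z)^{2m}P_0(0,y,z),$$
which inherits the Painlevé property. Its degree is $L=2m+N_0$. Its roots $\lambda$ are the $\lambda_i$, together with $1$ counted $2m$ times.

Let $\alpha$ be any of the $\lambda_i$. Then $q(\alpha,\alpha)=q(\alpha,\alpha-1)=0$, so $v=e^{\alpha x}-e^{(\alpha-1)x}$ is an exact solution. With $z=e^x$ and $\theta=z\,d/dz$, its variational equation is hypergeometric:
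$$z\prod_\lambda(\theta-\alpha\lambda)\,h=\prod_\lambda\big(\theta-(\alpha-1)\lambda\big)\,h. \tag{16}$$
Its monodromy at $z=1$ must be trivial. The monodromies along a small and a large circle about $z=0$ then coincide. Their eigenvalues are $e^{2\pi i(\alpha-1)\lambda}$ and $e^{2\pi i\alpha\lambda}$ (see [8]), so
$$\sum_\lambda({\rm Im}\,\alpha\lambda)^2=\sum_\lambda({\rm Im}\,(\alpha-1)\lambda)^2 .$$
Write $\nu_i=\xi_i+i\eta_i$ and take $\alpha=\lambda_j$. Since $\sum\eta_i=0$, this relation becomes
$$\xi_j\sum\eta_i^2+\eta_j\sum\xi_i\eta_i=0\qquad\text{for every } j.$$
Multiply by $\eta_j$ and sum over $j$. As $\sum\eta_i^2>0$, we get $\sum\xi_i\eta_i=0$, and then every $\xi_j=0$.

Thus both $\lambda_j$ and $1/\lambda_j$ have real part $\frac12$, which forces $\lambda_j=\zeta^{\pm1}$ with $\zeta=e^{i\pi/3}$. Hence $P=\Delta^m(TT^*)^k$ with $k\ge1$, and (15) becomes
$$d^2=1+8m-8m^2+12k(m+1). \tag{17}$$

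Next we show that $k\le2m$. Take $\alpha=\zeta$ in (16). The exponents at $z=1$ are $0,\dots,L-2$ and $L-1+2m+k$, so all solutions are holomorphic there. At $z=0$ the exponent $\zeta$ has multiplicity $k$. This gives a solution
$$h=z^\zeta\sum_{n\ge0}z^np_n(\log z),\qquad\deg p_0=k-1 .$$
The coefficient of each power of $\log z$ in $z^{-\zeta}h$ is entire and of polynomial growth, so the sum is finite. Its last term is annihilated by $\prod(\theta-\zeta\lambda)$. Since $\zeta\lambda\in\{\zeta,\zeta^2,1\}$, that term has $n=0$, and $\deg p_0<2m$. So $k\le2m$.

The pair $(m,k)=(1,1)$ is 8c. For any other pair $L\ge6$, and we apply (5). With $X=t-2m-k$, we have $\pi_1=X$, $\pi_2=X+4m$ and $\pi_3=X+3k$.

For $n=2$ the polynomial is $X^2-X-4m$. So $16m+1$ is a square, which gives $m\ge3$ and $L\ge8$. We may therefore take $n=3$, with polynomial
$$X^3-3X^2+(2-12m)X+6k .$$
It is positive at $X=0$ and equals $6k-12m\le0$ at $X=1$. Its zeros are integers, so $k=2m$. But then (17) gives $d^2=(4m+4)^2-15$, which is not a square for $m\ge3$.

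This completes the proof of necessity.

## 6. Integration of the twelve equations

Put $g=\log F$. For $N=2,3$, $g$ is a polynomial. Equation 6c says that the Wronskian of $F,F',F''$ vanishes [1], so $F$ satisfies a linear equation with constant coefficients. In these cases $F$ is entire.

### $N=4$, 5, 6a, 6b, 7, 8a, 8b

We use a theorem of Segal and Wilson [9, §§5–6]: if $\mathcal L=\partial^n+u\partial^{n-2}+\cdots$ commutes with a monic differential operator of order prime to $n$, then $u=n(\log\tau)''$ for an entire function $\tau$.

Equations 4, 5 and 6a imply stationary equations of the KdV hierarchy [1], with $\mathcal L=\partial^2+2g''$. So $F$ is entire.

Equations 6b, 7 and 8b imply the stationary Sawada–Kotera equations of order 5 or 7 [1], with $\mathcal L=\partial^3+u\partial$ and $u=6g''$. So $F^2$ is entire.

For 8a, put $\varphi=u''''+5uu''+\frac53u^3$. The nonlinear form given in [1] is exactly
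$$\varphi''+u\varphi=0$$
(compare [4]). The Sawada–Kotera Lax equation is $[\mathcal B,\mathcal L]=\gamma\varphi'\partial$, where $\mathcal B$ has order five and $\gamma$ is a constant. When $\varphi''+u\varphi=0$,
$$[\mathcal L,\partial^{-1}\varphi]=(\varphi\partial^2+2\varphi'\partial)-(\varphi\partial^2-\varphi'\partial)=3\varphi'\partial .$$
Hence $\mathcal L(\mathcal B+\frac\gamma3\partial^{-1}\varphi)$ is a differential operator of order eight commuting with $\mathcal L$. Again $F^2$ is entire.

In these last four cases, the order of a zero of $F$ must be a root of $Q$. By (10) the roots are $0,1,2$, together with $7$ for 8a and $5$ for 8b. They are integers, so $F$ is entire.

### A bound for $D_4^{(3)}$

Let $\mathfrak g=\bigoplus\mathfrak g_j$ be the derived affine algebra $D_4^{(3)}$ in its principal gradation. Denote its Chevalley generators by $e_i,f_i$ and its fundamental weights by $\Lambda_i$, for $i=0,1,2$. We use the unitary structure of its integrable highest-weight modules $L(\Lambda)$ [10, Ch. 11].

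For $v$ of weight $\Lambda-\beta$ and degree $n$, the Casimir identity reads
$$2\sum\|ev\|^2=\big(2(\Lambda+\rho|\beta)-(\beta|\beta)\big)\|v\|^2,$$
where $e$ runs over an orthonormal basis of positive root vectors. Since $(\beta|\beta)\ge0$, both this factor and $(\beta|\beta)$ are $O(n)$. Taking adjoints for $j<0$, we obtain an energy bound of the kind used in [11]:
$$\|\eta v\|\le C\,|\eta|\sqrt{n+|j|+1}\;\|v\|,\qquad \eta\in\mathfrak g_j,\quad \deg v=n. \tag{18}$$

### $N=8$c

With $u=6g''$, the nonlinear form in [1] is
$$u''''u-3u'''u'+2u''^2+4u''u^2-3u'^2u+\tfrac23u^4=0.$$
Define successively
$$A_0=g'',\quad w_0=A_0'/A_0,\quad A_1=w_0'+2A_0,\quad w_1=A_1'/A_1,\quad A_2=w_1'-A_0+2A_1 .$$
If $A_0$ or $A_1$ vanishes identically, $F$ solves 6c. Otherwise substitution shows that the left side equals $u^2A_1\mathcal H$, where
$$\mathcal H=w_0^2+w_0w_1+w_1^2+3A_0+3A_1+A_2 .$$
This is the conserved energy of the periodic Toda lattice of type $D_4^{(3)}$,
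$$(\log A_0)''=A_1-2A_0,\quad(\log A_1)''=A_0-2A_1+A_2,\quad(\log A_2)''=3A_1-2A_2 .$$

We recall its solution by the method of Kostant, Goodman and Wallach [11,12]. Take $X=\sum e_i+h+\sum a_if_i$ with $h\in\mathfrak g_0$. Put $\tau_i=\langle v_i,e^{xX}v_i\rangle$, where $v_i$ is the unit highest vector of $L(\Lambda_i)$. By (18), $\|X^nv_i\|\le C^n\sqrt{n!}$, so $\tau_i$ is entire.

The determinant $\tau_i\tau_i''-\tau_i'^2$ is $a_i$ times the corresponding normalized matrix element for $v_i\wedge f_iv_i$. This is a highest vector of weight $2\Lambda_i-\alpha_i$. The three determinants therefore equal $a_0\tau_1$, $a_1\tau_0\tau_2$ and $a_2\tau_1^3$, and $A_i=(\log\tau_i)''$ solves the lattice.

Varying $h$ and the $a_i$ gives arbitrary initial values of $A_0,A_1,A_2,w_0,w_1$. Choose those of the given solution, for which $\mathcal H=0$. Then $\tau_0$ solves 8c with the same $u,u',u'',u'''$ at the initial point. So $F=\tau_0$ up to gauge, and $F$ is entire.

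### $N=10$

We construct a nondegenerate equation of order ten with only entire solutions. Section 4 will then identify it.

We use the principal realization of $L(\Lambda_0)$ [13; 10, Ch. 14]. Modulo its centre, $\mathfrak g$ is a twisted loop algebra of $so(8)$ in a variable $z$. Its principal Heisenberg subalgebra has generators $H_j=z^j\bar H_j$, for $j\equiv\pm1\pmod6$. The elements $\bar H_1,\bar H_5,\bar H_7,\bar H_{11}$ span a Cartan subalgebra of $so(8)$. They are eigenvectors of the twisted Coxeter element $w$, whose eigenvalues are the primitive twelfth roots of unity.

The module is $\mathbb C[x_1,x_5,x_7,\dots]$, with $H_j=\partial/\partial x_j$ and $H_{-j}=jx_j$ for $j>0$. Each root $\beta$ of $so(8)$ gives elements $\eta_j\in\mathfrak g_{-j}$, the modes of its vertex operator, such that
$$1+\sum_{j\ge1} s^j\,\eta_j\cdot1=\exp(sx_1+bs^5x_5+\cdots),\qquad b=\beta(\bar H_5)/\beta(\bar H_1)^5. \tag{19}$$
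No root vanishes on any $\bar H_j$, because the characteristic polynomial of $w$ is irreducible over $\mathbb Q$. So $b\ne0$ and $\bar H_5$ is regular.

Write $w$ as triality followed by the reflections in an outer simple root $\beta$ and in the central one. Then $\beta'=\beta+w\beta$ is also a root. Its constant $b'$ satisfies
$$|b'/b|=|1+\chi^5|\,/\,|1+\chi|^5\ne1,$$
where $\chi$ is a primitive twelfth root of unity. Denote its modes by $\eta_j'$.

*A trilinear identity.* We apply to the tensor cube the character count used for bilinear equations in [14]. The vector $1\otimes1\otimes1$ generates a copy of $L(3\Lambda_0)$. This is the tensor product of the polynomials in the sums of the three sets of variables with a vacuum space $\Omega$ of symmetric polynomials in their differences.

By Lepowsky's numerator formula [10, Ch. 10], the character of $\Omega$ is
$$\prod_{n\equiv2,3,6,7\ ({\rm mod}\ 9)}(1-q^n)^{-1},$$
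one of the products studied in [15]. Hence $\dim\Omega_{10}=4$.

There are five trilinear operators of weight ten in $x_1,x_5$:
$$T_1^8T_1^{*2},\quad T_1^5T_1^{*5},\quad T_1^5T_5,\quad T_1^2T_1^{*3}T_5,\quad T_5T_5^* .$$
So some nontrivial combination $\mathcal P$ annihilates $\Omega_{10}$. It commutes with multiplication by the sums of the variables. On the diagonal it annihilates every other $\Omega_n$ by homogeneity. Thus
$$\mathcal P\,\tau\cdot\tau\cdot\tau=0\qquad\text{for }\ \tau=e^\xi\cdot1,\quad \xi=\sum_{j\ge1}\xi_j,\quad\xi_j\in\mathfrak g_{-j}. \tag{20}$$

*Stationary solutions.* By (19), the following eleven homogeneous elements, all of degree less than five, annihilate $1$:
$$[H_5,b'\eta_j-b\eta_j']\quad(2\le j\le9),\qquad H_1,\qquad [H_5,\eta_6]-bH_{-1},$$
$$[H_5,b'\eta_{10}-b\eta'_{10}]-\tfrac15bb'(b-b')H_{-5}.$$
Call them $Y_i$, and put $X=H_5+\sum s_iY_i$. The Drinfeld–Sokolov dressing [16] gives
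$$e^{{\rm ad}\,\xi}X=H_5+\sum_{j\le1}h_jH_j+\text{const}.$$
Here $|\xi_j|\le A^j$ for some $A$. Indeed, $z^{-5}X$ is holomorphic at $z=\infty$ with regular semisimple value $\bar H_5$. It is therefore conjugated into the Cartan subalgebra holomorphically near $\infty$, by the inverse function theorem, and compatibly with the gradation.

By (18), the degree $n$ part of $\tau=e^\xi\cdot1$ satisfies
$$\|\tau_n\|\le(2A)^n\sum_k\frac{(C\sqrt{n+1})^k}{k!}\le C_1^n .$$
Applying (18) again gives $|H_1^n\tau_n|\le C_2^n\sqrt{n!}$. So $F(x)=\tau(x,0,0,\dots)$ is entire.

Consider the polynomial map
$$(s_i)\longmapsto\big(g''(0),\dots,g^{(9)}(0),h_1,h_{-1},h_{-5}\big).$$
To first order, each of the first eight $Y_i$ changes only its own $g^{(j)}(0)$, with coefficient $b'-b\ne0$. The last three change $h_1,h_{-1},h_{-5}$ with nonzero coefficients. The differential at the origin is thus triangular and invertible. The map is weighted homogeneous with positive weights, so it is onto.

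Choose $h_{-1}=h_{-5}=0$ and set $x_7=x_{11}=\dots=0$. Since $X\cdot1=0$, we get $\tau=e^{cx_5}F(x_1-h_1x_5)$ for a constant $c$. Then (20) becomes
$$\mathcal E_{10}-h_1\mathcal E_6+h_1^2\mathcal E_2=0,$$
where each $\mathcal E_N$ is a combination of the $E(i,j)$ of order $N$, and not all three are zero.

The values $h_1,g''(0),\dots,g^{(9)}(0)$ are arbitrary, so this relation must contain $g^{(10)}$. Therefore $\mathcal E_{10}$ is nondegenerate. Taking $h_1=0$ and using the gauge freedom, we see that every Cauchy problem for $\mathcal E_{10}=0$ with $F(0)\ne0$ has an entire solution. By Section 4, $\mathcal E_{10}$ is a multiple of $5E(8,2)+4E(5,5)$.

This completes the proof of the theorem.

## 7. Conclusion

The list of [1] is complete at all orders, and each of its members has only entire solutions. The three equations that were new there are now identified:

- 8a says that $\partial^3+u\partial$ commutes with an explicit operator of order eight.
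- 8c is the $D_4^{(3)}$ Toda lattice at zero energy.
- 10 is a stationary reduction of the $D_4^{(3)}$ hierarchy.

The theorem also bounds the order of partial differential equations. Take a one-component trilinear equation with constant coefficients, in any number of variables and with arbitrary lower-order terms. Suppose its part of top order $N$ has a nonzero linearization at $F=1$, and that its travelling-wave reductions have the Painlevé property. In a generic direction, the scaling $x\to\epsilon x$ has a nondegenerate homogeneous equation as a regular limit. Hence $N\le10$ and $N\ne9$.

We have not classified the admissible lower-order terms, nor equations of higher multilinearity.
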